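\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\hA}{\mathcal{A}}
\newcommand{\hB}{\mathcal{B}}
\newcommand{\hC}{\mathcal{C}}
\newcommand{\hD}{\mathcal{D}}
\newcommand{\hF}{\mathcal{F}}
\newcommand{\hG}{\mathcal{G}}
\newcommand{\hK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[A complete intersection theorem for quadrics]{Spinors, initial hypergraphs and a complete intersection theorem for quadrics}
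\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study families of generators (maximal totally singular subspaces) of a finite quadric through the linear span of their spinors. Taking initial monomials turns such a family into a shifted hypergraph with the same intersection property, whose weight bounds the size of the family.

As an application, we determine the maximum size of a family of generators of a quadric of rank $d$ over $\Fq$ that pairwise meet in codimension at most $t$, for all $d$, $t$ and $q$, and we describe the extremal families. This settles the Erd\H{o}s--Ko--Rado problem for hyperbolic, parabolic and elliptic quadrics, and for symplectic spaces of even order. Earlier work covered the cases $t=d-1$ and $t=O(\sqrt d)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Intersection theorems for sets often have counterparts in finite geometry. For uniform set systems, the problem of Erd\H{o}s, Ko and Rado was solved in full by Ahlswede and Khachatrian~\cite{AK97}, and its analogue for subspaces by Frankl and Wilson~\cite{FW}. For non-uniform set systems there are the theorems of Katona~\cite{Katona} and Kleitman~\cite{Kleitman}. Their geometric analogue asks for the largest family of generators of a polar space of rank $d$ that pairwise meet in codimension at most $t$. This problem goes back to Stanton~\cite{Stanton}. It has been answered only near the ends of the range: for $t=d-1$ by Pepe, Storme and Vanhove~\cite{PSV}, and for $t=O(\sqrt d)$ by Ihringer and Metsch~\cite{IM}.

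In this paper we solve the problem on every finite quadric, for all values of the parameters. Our starting point is an idea of Scott and Wilmer~\cite{SW}. They express an intersection condition as the vanishing of products in the exterior algebra, so that it makes sense for a linear subspace, and then show that the initial monomials of the subspace form a hypergraph satisfying the original condition. We apply this idea to spinors. Over a finite field it gives more than a bound on dimension, because passing to initial monomials never decreases the number of generators represented in a subspace.

Section~\ref{sec:spinors} sets up the passage from families of generators to shifted hypergraphs. In Section~\ref{sec:ideals} we solve the weighted extremal problem that results. Section~\ref{sec:main} reviews earlier work and proves our main result, Theorem~\ref{thm:main}: one of two natural constructions is always optimal, and the transition between them occurs at $d=5t/4+O(1)$. We determine the extremal families in Section~\ref{sec:equality}, and close in Section~\ref{sec:examples} with some examples and questions.

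Throughout, $q$ is an arbitrary prime power. Our results do not cover Hermitian spaces, or symplectic spaces of odd order.

\section{Spinors and hypergraphs}\label{sec:spinors}

We first describe the generators of a quadric and their spinors. We then define initial modules, and use them to shift.

\subsection{Generators and their types}

Let $Q$ be a nonsingular quadratic form of Witt index $d$ on $V=\Fq^{2d+\eps}$, and put $\beta(x,y)=Q(x+y)-Q(x)-Q(y)$. The quadric has \emph{rank} $d$, and is \emph{hyperbolic}, \emph{parabolic} or \emph{elliptic} according as $\eps=0$, $1$ or $2$. Its \emph{generators} are the totally singular $d$-dimensional subspaces. The \emph{distance} between generators $L,L'$ is $d-\dim(L\cap L')$, and the distance between sets $A,B$ is $|A\sd B|$. The \emph{diameter} of a family is the largest distance between two members. When $\eps=0$ the generators fall into two \emph{classes}, and two generators are in the same class exactly when their distance is even. See~\cite[Section 9.4]{BCN} for background.

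A \emph{hyperbolic pair} is a pair $(e,f)$ of singular vectors with $\beta(e,f)=1$. A \emph{frame} consists of $d$ mutually orthogonal hyperbolic pairs $(e_i,f_i)$; its orthogonal complement $V_0$ has dimension $\eps$ and contains no non-zero singular vector. Any two totally singular subspaces are spanned by subsets of a common frame. Given a frame and $A\subseteq[d]=\{1,\dots,d\}$, let $E_A$ be the generator spanned by the $f_i$ with $i\in A$ and the $e_i$ with $i\notin A$. The distance from $E_A$ to $E_B$ is $|A\sd B|$. We define weights by
\begin{equation}\label{eq:weights}
x_i=q^{i-1+\eps},\qquad w(A)=\prod_{i\in A}x_i,\qquad w(\hA)=\sum_{A\in\hA}w(A).
\end{equation}

Fix a hyperbolic pair $(e,f)$, and let $V'=\spn{e,f}^\perp$, which has rank $d-1$. The generators containing $e$ are the spaces $K+\spn e$, where $K$ is a generator of $V'$. Any other generator $L$ contains a vector outside $e^\perp$, and $L\cap e^\perp$ projects onto a generator $K$ of $V'$. Since $L$ is totally singular, it has the form
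\begin{equation}\label{eq:LKh}
L(K,h)=\{x-\beta(x,h)e : x\in K\}+\spn{f+h-Q(h)e}
\end{equation}
with $h\in V'$. Conversely, \eqref{eq:LKh} always defines a generator, which determines and is determined by $K$ and the coset $h+K$. Thus each $K$ arises from exactly $x_d$ generators that avoid $e$. Set $\ini L=L$ if $e\in L$, and $\ini L(K,h)=L(K,0)=K+\spn f$. When a frame is given, $\ini_i$ refers to the pair $(e_i,f_i)$.

\begin{lemma}\label{lem:types}
Fix a frame. For each generator $L$ there is a set $A$, its \emph{type}, with $\ini_1\cdots\ini_dL=E_A$. Exactly $w(A)$ generators have type $A$, and each of them meets $U_m=\spn{e_{m+1},\dots,e_d}$ in a subspace of codimension $|A\setminus[m]|$ in $U_m$.
\end{lemma}

\begin{proof}
Use induction on $d$, with $(e,f)=(e_d,f_d)$. If $K$ has type $A'$ in $V'$, then $K+\spn e$ has type $A'$, and the $x_d$ generators $L(K,h)$ have type $A'\cup\{d\}$. For $m<d$, the former meets $U_m$ in dimension $\dim(K\cap U_m)+1$, and the latter meet it in dimension $\dim(K\cap U_m)$.
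\end{proof}

\subsection{Spinors and annihilation}

The material on individual spinors is classical (see Chevalley~\cite{Chevalley}); we give proofs in order to treat all $\eps$ and $q$ together. The Clifford algebra $C$ is generated by $V$ subject to $v^2=Q(v)$, so that $xy+yx=\beta(x,y)$. It is graded by parity, and reversing products of vectors gives an anti-automorphism $u\mapsto\tilde u$.

Choose one frame, let $z=e_1\cdots e_d$, and let $R$ be the subalgebra generated by $V_0$. The odd part of $R$ is $V_0$, and if $\eps>0$ the even part is $vV_0$ for any non-zero $v\in V_0$. Hence every non-zero homogeneous element of $R$ is invertible. The \emph{spinor space} is
\[
S=Cz=\bigoplus_{A\subseteq[d]}f_AzR,\qquad\text{where } f_A=\prod_{i\in A}f_i .
\]
This is the exterior algebra on $f_1,\dots,f_d$ with coefficients in $R$: the $f_i$ act by wedge products and the $e_i$ by interior products. By a \emph{module} we mean a graded right $R$-submodule $W$ of $S$. Its \emph{rank} is $\dim W/\dim R$.

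For a generator $L$, let $S_L=\{u\in S: Lu=0\}$. A \emph{spinor} of $L$ is a non-zero homogeneous element of $S_L$.

\begin{lemma}\label{lem:decomp}
For every frame, $S=\bigoplus_AS_{E_A}$. For every generator $L$ we have $S_L\ne0$, and $S_L=uR$ for each spinor $u$ of $L$.
\end{lemma}

\begin{proof}
The elements $e_if_i$ and $f_ie_i$ are complementary idempotents, which project $S$ onto the kernels of $e_i$ and $f_i$ respectively. They commute for different $i$, and this gives the decomposition. For $i\notin A$, the vectors $f_i$ and $e_i$ give inverse bijections between $S_{E_A}$ and $S_{E_{A\cup\{i\}}}$. So every summand has dimension $\dim R$. Every generator is $E_\emptyset$ for some frame. Finally, $r\mapsto ur$ is injective, since its kernel is a proper graded right ideal of $R$.
\end{proof}

Note that a non-zero vector of $V_0$ acts invertibly on each $S_{E_A}$. When $\eps=0$, the parity of a spinor records the class of its generator.

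\begin{lemma}\label{lem:intersect}
Let $u,u'$ be spinors of $L,L'$. The least $j$ such that $\tilde u\,v_1\cdots v_j\,u'\ne0$ for some $v_1,\dots,v_j\in V$ is $\dim(L\cap L')$.
\end{lemma}

\begin{proof}
Take a frame with $L=E_A$ and $L'=E_\emptyset$. If $(e,f)$ is a hyperbolic pair and $eu=0$, then $u=efu$, so $\tilde u=\tilde ufe$. Hence
\begin{equation}\label{eq:kill}
\tilde uy=0\quad\text{whenever } eu=ey=0 .
\end{equation}
It follows that $\tilde uS_{E_B}=0$ unless $B=[d]\setminus A$. A product of $j$ vectors sends $u'$ into the sum of the $S_{E_B}$ with $|B|\le j$, so we need $j\ge d-|A|=\dim(L\cap L')$.

Suppose that $\tilde uf_{[d]\setminus A}u'=0$. Then $\tilde uS=0$ by Lemma~\ref{lem:decomp}. The space $\{y\in S:\tilde yS=0\}$ is closed under left multiplication by $C$ and right multiplication by $R$. It contains $u$, so it is all of $S$. But in the frame that defines $S$ we have $\tilde zf_1\cdots f_dz=z\neq0$, a contradiction.
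\end{proof}

In parallel with the definition in~\cite{SW}, call a module $W$ \emph{$k$-self-annihilating} if $\tilde u\,v_1\cdots v_j\,u'=0$ for all $u,u'\in W$, all $j<k$ and all $v_1,\dots,v_j\in V$. Let
\[
\hG(W)=\{L: S_L\subseteq W\}.
\]
By Lemma~\ref{lem:intersect} and bilinearity, if $\hF$ has diameter at most $t$ then $\sum_{L\in\hF}S_L$ is $(d-t)$-self-annihilating. Conversely, if $W$ is $(d-t)$-self-annihilating then $\hG(W)$ has diameter at most $t$.

\subsection{Initial modules}

A hyperbolic pair $(e,f)$ splits $S$ as $S^0\oplus S^1$, where $S^0=efS$ is the kernel of $e$ and $S^1=feS$ is the kernel of $f$. The \emph{initial module} of $W$ is
\[
\ini W=(W\cap S^0)\oplus feW .
\]
It is spanned by the top non-zero components of the elements of $W$, and has the same rank as $W$.

\begin{lemma}\label{lem:initial}
Let $W$ be a module and $(e,f)$ a hyperbolic pair.
\begin{enumerate}[label=\textup{(\roman*)}]
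\item If $W$ is $k$-self-annihilating, then so is $\ini W$.
\item If $L\in\hG(W)$, then $\ini L\in\hG(\ini W)$.
\item $|\hG(W)|\le|\hG(\ini W)|$. If equality holds and $K+\spn f\in\hG(\ini W)$, then $L(K,h)\in\hG(W)$ for some $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $u,u'\in W$ have top components $u_a\in S^a$ and $u'_b\in S^b$. Let $c$ be a product of fewer than $k$ vectors from $\{e,f\}\cup V'$, and let $\delta$ be the number of factors $f$ minus the number of factors $e$. Then $c$ raises the superscript by $\delta$. By~\eqref{eq:kill} and its analogue for $f$, we have $\tilde ycy'=0$ for $y\in S^i$ and $y'\in S^j$ unless $i+j+\delta=1$. So $\tilde u_acu'_b$ vanishes if $a+b+\delta\ne1$, and otherwise it equals $\tilde ucu'=0$.

If $e\in L$ then $S_L\subseteq S^0$, so $L$ lies in both or neither of $\hG(W)$ and $\hG(\ini W)$. Now fix a generator $K$ of $V'$ and a spinor $u_K$ of $K+\spn e$. For $x\in K$ and $h\in V'$,
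\begin{equation}\label{eq:lift}
e(f+h)u_K=u_K,\quad x(f+h)u_K=\beta(x,h)u_K,\quad (f+h)^2u_K=Q(h)u_K .
\end{equation}
Thus $fu_K+hu_K$ is a spinor of $L(K,h)$, with components $fu_K\in S^1$ and $hu_K\in S^0$. The point is that it is an affine function of $h$. The set of $h\in V'/K$ with $L(K,h)\in\hG(W)$ is therefore either empty or a coset of
\[
Z_K=\{h\in V'/K: hu_K\in W\}.
\]
If it is not empty, then $fu_K\in feW$, and the corresponding set for $\ini W$ is exactly $Z_K$. This gives (ii), and summing over $K$ gives (iii).
\end{proof}

\subsection{Shifting}\label{sec:shift}

Fix a frame, and write $S(\hA)=\bigoplus_{A\in\hA}S_{E_A}$ for a hypergraph $\hA\subseteq2^{[d]}$. We consider three kinds of \emph{move} $A\to A'$ on a set $A$ containing $j$, each with an associated vector $v$:
\begin{itemize}
\item replace $j$ by a smaller element $i\notin A$, with $v=f_i$;
\item if $\eps\ge1$, delete $j$, with $v$ a non-zero vector of $V_0$;
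\item if $\eps=0$, delete $j$ and a smaller element $i\in A$, with $v=e_i$.
\end{itemize}
In each case $e_jv$ maps $S_{E_A}$ bijectively to $S_{E_{A'}}$ if the move applies to $A$, and kills $S_{E_A}$ otherwise. Let $g=1+e_jv$. Then $\tilde g=1-e_jv=g^{-1}$, and for $x\in V$,
\[
gxg^{-1}=x+\beta(v,x)e_j-\beta(e_j,x)\bigl(v+Q(v)e_j\bigr).
\]
So conjugation by $g$ is an isometry of $V$. It carries $\hG(W)$ to $\hG(gW)$, and $gW$ is $k$-self-annihilating whenever $W$ is.

The next proof realizes a combinatorial shift as a unipotent map followed by a passage to initial terms. For set systems this device is well known; see Murai and Hibi~\cite{MH}, Knutson~\cite{Knutson}, and Bulavka, Gandini and Woodroofe~\cite{BGW}. The comparison of point counts is in the spirit of a question of Hansen, Johnsen and Ranestad~\cite{HJR} on linear sections of Grassmannians.

\begin{proposition}\label{prop:run}
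Let $\hF$ be a family of generators of diameter at most $t<d$. There are $(d-t)$-self-annihilating modules $W_0,\dots,W_N$, each obtained from the one before by taking an initial module or by multiplying by some $g$ as above, such that $\hF\subseteq\hG(W_0)$, $W_N=S(\hA)$, and
\[
|\hF|\le|\hG(W_0)|\le\dots\le|\hG(W_N)|\le w(\hA).
\]
The hypergraph $\hA$ has diameter at most $t$ and is closed under all moves.
\end{proposition}

We call such a sequence a \emph{run} for $\hF$.

\begin{proof}
Start with $W_0=\sum_{L\in\hF}S_L$ and apply $\ini_d,\dots,\ini_1$. After $\ini_i$ the module is invariant under $e_if_i$, and the later operations preserve this. So we reach a direct sum of submodules of the $S_{E_A}$. By Lemma~\ref{lem:decomp} it is $S(\hA)$ for some $\hA$, the \emph{initial hypergraph} of $W_0$.

Suppose that $\hA$ is not closed under some move, and call $A\in\hA$ \emph{free} if this move applies to $A$ and $A'\notin\hA$. Then $gS(\hA)$ is the sum of the $S_{E_A}$ for $A\in\hA$ not free, and the modules $\{u+e_jvu:u\in S_{E_A}\}$ for $A$ free. Take its initial module with respect to the reversed pair $(f_j,e_j)$. This contains $S(\hA')$, where $\hA'$ is obtained by replacing each free $A$ with $A'$, and by comparing ranks it equals $S(\hA')$. Since $\sum_{A\in\hA}\sum_{i\in A}i$ has decreased, repeating this step leads to a hypergraph closed under all moves.

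Lemma~\ref{lem:initial} shows that self-annihilation is preserved and that $|\hG(\cdot)|$ never decreases. At the end $E_A\in\hG(W_N)$ for all $A\in\hA$, so $\hA$ has diameter at most $t$. By Lemma~\ref{lem:initial}(ii), every member of $\hG(S(\hA))$ has its type in $\hA$, so Lemma~\ref{lem:types} gives the last inequality.
\end{proof}

\section{Weighted ideals}\label{sec:ideals}

In this section the ground set is $[n]$, we assume $0\le t<n$, and we put $s=\lfloor t/2\rfloor$. The weights are given by~\eqref{eq:weights} with $\eps\ge1$, so that $x_i\ge2^i$. An \emph{ideal} is a hypergraph closed under deleting elements and under replacing elements by smaller ones. For $0\le r\le s$, define the ideals
\[
\hK_r=\{A:|A\setminus[t-2r]|\le r\},\qquad \hK_r^-=\{A:|A\setminus[t-2r]|\le r-1\}.
\]
Our goal is the following result. Part (ii) is needed only for hyperbolic quadrics.

\begin{theorem}\label{thm:ideals}
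Let $\hA$ and $\hB$ be ideals of diameter at most $t$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w(\hA)\le\max\{w(\hK_0),w(\hK_s)\}$, and equality implies that $\hA$ is $\hK_0$ or $\hK_s$.
\item If $t\ge2$ is even and $|A\sd B|\le t-1$ for all $A\in\hA$ and $B\in\hB$, then
\[
w(\hA)+w(\hB)\le\max\{w(\hK_0),\,w(\hK_s)+w(\hK_s^-)\},
\]
and equality implies that $\{\hA,\hB\}$ is $\{\hK_0,\emptyset\}$ or $\{\hK_s,\hK_s^-\}$.
\end{enumerate}
\end{theorem}

We encode sets as paths, as in Frankl's random walk method~\cite{Frankl87}, and use a two-sided exchange modelled on the arguments of Ahlswede and Khachatrian~\cite{AK97,AK99}.

\subsection{Heights and exchanges}

Define the \emph{heights} of $A$ by
\[
h_i(A)=2|A\setminus[i]|+i-t\qquad(0\le i\le n).
\]
Then $h_i(A)-h_{i-1}(A)$ is $-1$ if $i\in A$ and $1$ otherwise, $h_n(A)=n-t$, and $h_i(A)\equiv i-t\pmod2$. Write $A\le B$ if $h_i(A)\le h_i(B)$ for all $i$. This says that, for each $j\le|A|$, the set $B$ has a $j$th largest element and it is at least that of $A$. So the ideals are exactly the down-sets of this order.

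Call $i\in\{0,\dots,n-1\}$ a \emph{valley} of $A$ if $i\in A\cup\{0\}$ and $i+1\notin A$. In that case let $A^{(i)}=(A\setminus\{i\})\cup\{i+1\}$. Passing from $A$ to $A^{(i)}$ raises $h_i$ by $2$, fixes the other heights, and at least doubles the weight.

\begin{lemma}\label{lem:konig}
Let $\hA,\hB$ be ideals and $c\in\{0,-2\}$. Then $|A\sd B|\le t+c/2$ for all $A\in\hA$, $B\in\hB$ if and only if $\min_i\bigl(h_i(A)+h_i(B)\bigr)\le c$ for all $A\in\hA$, $B\in\hB$.
\end{lemma}

\begin{proof}
The second condition says that $\mu=\min_i(i+|A\setminus[i]|+|B\setminus[i]|)$ is at most $t+c/2$. Clearly $|A\sd B|\le\mu$. For the converse, join each element $a$ of the disjoint union of $A$ and $B$ to the positions $1,\dots,a$. The smallest vertex cover of this bipartite graph has size $\mu$, so K\H{o}nig's theorem gives a matching of size $\mu$. The matched positions form disjoint sets $A'\le A$ and $B'\le B$ with $|A'\sd B'|=\mu$.
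\end{proof}

Call $(\hA,\hB)$ \emph{optimal} if either $\hB=\emptyset$ and $\hA$ has maximum weight in the setting of Theorem~\ref{thm:ideals}(i), or $\hB\subseteq\hA$ and the pair has maximum total weight in the setting of (ii).

\begin{lemma}\label{lem:exchange}
If $(\hA,\hB)$ is optimal and $i$ is a valley of a $\le$-maximal member $A$ of $\hA$, then $h_i(A)=0$.
\end{lemma}

\begin{proof}
Fix $i$. For an ideal $\hC$, let $\partial\hC$ consist of those $A\in\hC$ that have a valley at $i$ with $A^{(i)}\notin\hC$. Give $A\in\partial\hA$ the \emph{level} $h_i(A)$, and give $B\in\partial\hB$ the level $h_i(B)+2$. Choose a sign. In each of $\hA$ and $\hB$, add $A^{(i)}$ for every boundary set $A$ whose level has the chosen sign, and delete every boundary set whose level has the opposite sign. Sets of level $0$ are left alone. We claim that the hypotheses still hold.

We first check that each $\hC\in\{\hA,\hB\}$ remains an ideal. Suppose $A\in\partial\hC$ and $A\le B\in\hC$. Then $h_i(B)=h_i(A)$, since otherwise $A^{(i)}\le B$. So $i$ is a valley of $B$ and $B^{(i)}\ge A^{(i)}$, whence $B\in\partial\hC$, with the same level as $A$. Thus the deletions leave an ideal. Now suppose that $A^{(i)}$ is added and $X\le A^{(i)}$. If $X\le A$, then $X$ is present. Otherwise $h_i(X)=h_i(A)+2$, and $X=Y^{(i)}$ for some $Y\le A$ with $h_i(Y)=h_i(A)$. Either $Y\in\partial\hC$ and $X$ is added, or $X\in\hC$ and $X$ is not deleted, having no valley at $i$.

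Next, suppose that the condition of Lemma~\ref{lem:konig} fails in the new pair, for an added set $A^{(i)}$ and a second set, which is either a retained set $B$ or an added set $B^{(i)}$. Here $c=0$ if they belong to the same family and $c=-2$ otherwise. The even numbers $H_j=h_j(A)+h_j(B)$ exceed $c$ for $j\ne i$, so $H_i\le c$. As consecutive terms differ by at most $2$, we have $H_i=c$, and $i$ is a valley of $B$. The condition then also fails for $A$ and $B^{(i)}$, so $B$ is a boundary set. If both sets come from $\hB$, then $\hB\subseteq\hA$ gives $\min_jH_j\le-2$, contrary to $\min_jH_j=c=0$. In the other cases $H_i=c$ says that the levels of $A$ and $B$ sum to zero. Then $B$ was deleted and $B^{(i)}$ was not added, again a contradiction. This proves the claim.

Over the two choices of sign, each boundary set of non-zero level is deleted once, and once contributes a new set of at least twice its weight. If there were any such set, one of the two choices would increase the total weight.
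\end{proof}

\subsection{Two estimates}

Let $\sigma_j=\sigma_j(m,n)$ be the total weight of the $j$-subsets of $[n]\setminus[m]$. Then $\sigma_j=x_{m+1}^jq^{\binom j2}\qbin{n-m}{j}$, and so
\begin{equation}\label{eq:ratio}
\frac{\sigma_{j+1}}{\sigma_j}=x_m\,\frac{q^{n-m-j}-1}{1-q^{-j-1}},
\end{equation}
where $x_0=q^{\eps-1}$.

\begin{lemma}\label{lem:ends}
Let $y\in\{0,1\}$ and $k_r=w(\hK_r)+y\,w(\hK_r^-)$. Then $k_r<\max\{k_0,k_s\}$ for $0<r<s$.
\end{lemma}

\begin{proof}
Adjoin an extra element of weight $y$ to the ground set. Then $k_r$ is the weight of the sets with at most $r$ elements outside $[m]$, where $m=t-2r$. Let $r<s$, and put $\tau_j=\sigma_j+y\sigma_{j-1}$, with $\sigma_{-1}=0$. A set counted by exactly one of $k_r$ and $k_{r+1}$ contains both or neither of $m-1$ and $m$, and
\[
k_{r+1}-k_r=(\tau_{r+1}-x_{m-1}x_m\tau_r)\prod_{i=1}^{m-2}(1+x_i).
\]
It is therefore enough to show that $\rho_r=\tau_{r+1}/(x_{m-1}x_m\tau_r)$ is strictly increasing in $r$. For $y=0$, equation~\eqref{eq:ratio} gives
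\[
\rho_r=\frac{q^{n-t+r}-1}{x_{t-2r-1}(1-q^{-r-1})},
\]
so $\rho_{r+1}/\rho_r>q^3/2\ge4$. For $y=1$, it gives $1\le\tau_j/\sigma_j\le5/4$ for $j\le r+1$, since $x_m\ge4$. So in that case $\rho_{r+1}/\rho_r>4\cdot(4/5)^2>1$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $\hD$ consist of the sets that lie in at least two of $\hK_0,\dots,\hK_s$. Then $w(\hD)<\frac45\max_rw(\hK_r)$.
\end{lemma}

\begin{proof}
Up to normalization, $w$ is the law of a random set $A$ that misses each $i$ independently with probability $\pi_i=1/(1+x_i)\le1/(1+2^i)$. Let $m=t-2r$, and condition on $r$ being the least index with $A\in\hK_r$. This event depends only on $A\setminus[m]$, and it forces $|A\setminus[m]|=r$. So $A\in\hK_{r+j}$ exactly when $A$ misses at least $j$ of the elements $a+1,\dots,m$, where $a=m-2j$.

Consider the least $j\ge1$ for which this happens. If $j=1$, then $A$ misses $a+1$ or $a+2$. If $j\ge2$, then $A$ misses both of them and $j-2$ larger elements. Since $\sum_{i\ge3}\pi_i<1/4$, the latter event has probability at most $\pi_{a+1}\pi_{a+2}4^{2-j}$. Summing over $r$ and $j$,
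\[
\frac{w(\hD)}{\max_rw(\hK_r)}\le\sum_{\substack{a\ge0\\ a\equiv t\ (\mathrm{mod}\ 2)}}\Bigl(1-(1-\pi_{a+1})(1-\pi_{a+2})+\tfrac43\pi_{a+1}\pi_{a+2}\Bigr).
\]
The right-hand side is largest when $t$ is even and $\pi_i=1/(1+2^i)$. It is then at most
\[
\frac7{15}+\frac{25}{153}+\frac1{16}+\frac43\Bigl(\frac1{15}+\frac1{120}\Bigr)<\frac45.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ideals}}

In (ii), replacing $(\hA,\hB)$ by $(\hA\cup\hB,\hA\cap\hB)$ preserves the hypotheses and the total weight. Moreover, $\hK_r$ has a greatest element, so $\hA\cup\hB=\hK_r$ forces one of $\hA,\hB$ to equal $\hK_r$. It therefore suffices to identify the optimal pairs $(\hA,\hB)$.

Let $A$ be a maximal member of $\hA$. It has a valley, since $\emptyset\in\hA$ and so $A\ne[n]$. By Lemma~\ref{lem:exchange}, each valley $i$ has the form $t-2r$ with $r=|A\setminus[i]|$, and so shows that $A\in\hK_r$.

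Suppose first that some maximal $A$ has only one valley $i=t-2r$. Then $A=[i]\cup\{n-r+1,\dots,n\}$. Let $B$ be any set. For $j\le n-r$ we have $h_j(A)=|j-i|$, so $h_j(A)+h_j(B)\ge h_i(B)$. For $j>n-r$ we have $h_j(A)=h_n(A)+n-j$, so $h_j(A)+h_j(B)\ge2(n-t)>0$. Lemma~\ref{lem:konig} now gives $\hA\subseteq\hK_r$ and $\hB\subseteq\hK_r^-$. These two ideals satisfy the hypotheses themselves, so optimality and Lemma~\ref{lem:ends} give the result.

Otherwise $\hA\subseteq\hD$, so $w(\hA)<\frac45M$, where $M=\max_rw(\hK_r)$. This contradicts optimality in (i), which is now proved. For (ii), we get the same contradiction once we show that $w(\hB)\le M/5$. Since $\hB\subseteq\hA$, the ideal $\hB$ has diameter at most $t-1$, and (i) gives
\[
w(\hB)\le\max\Bigl\{\frac{w(\hK_0)}{1+x_t},\ (1+x_1)\Sigma\Bigr\},\qquad\text{where }\Sigma=\sum_{j<s}\sigma_j(1,n).
\]
The first term is at most $M/5$, and the two terms agree if $s=1$. If $s\ge2$, then~\eqref{eq:ratio} gives $\sigma_{j+1}\ge7x_1\sigma_j$ for $j<s$. Hence
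\[
M\ge w(\hK_s)=\sum_{j\le s}\sigma_j+x_1\Sigma\ge8x_1\Sigma\ge5(1+x_1)\Sigma,
\]
as required.\qed

\section{Intersection theorems for quadrics}\label{sec:main}

\subsection{Background and results}

Write $t=2s+m$ with $m\in\{0,1\}$. A \emph{Hamming ball} for $t$ is a hypergraph $\{A\subseteq[d]:|(A\sd Z)\setminus Y|\le s\}$, where $Y,Z\subseteq[d]$ and $|Y|=m$. The model for our problem is the following theorem of Kleitman~\cite{Kleitman}; for the case of equality, see Frankl~\cite{Frankl17}.

\begin{theorem}[Kleitman]\label{thm:kleitman}
For $d\ge t+2$, the largest hypergraphs on $[d]$ of diameter at most $t$ are exactly the Hamming balls for $t$.
\end{theorem}

On a quadric there are two natural families of diameter at most $t$. A \emph{ball} consists of all generators that meet a fixed totally singular $(d-m)$-space $U$, its \emph{centre}, in codimension at most $s$ in $U$. By Lemma~\ref{lem:types}, its size is
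\[
b(d,t)=w\bigl(\{A\subseteq[d]:|A\setminus[m]|\le s\}\bigr)=(1+q^\eps)^m\sum_{j=0}^sq^{j(\eps+m)+\binom j2}\qbin{d-m}{j}.
\]
A \emph{pencil} consists of all generators through a fixed totally singular $(d-t)$-space. When $\eps=0$ and $t$ is even we can do better with a \emph{half-pencil}, which consists of the generators of one class through a totally singular $(d-t-1)$-space. The size of the pencil, or of the half-pencil where there is one, is
\[
p(t)=\begin{cases}\prod_{i=1}^t(1+q^i)&\text{if $\eps=0$ and $t$ is even,}\\[2pt] \prod_{i=1}^t(1+q^{i-1+\eps})&\text{otherwise.}\end{cases}
\]

Earlier work follows two approaches. The first uses eigenvalues, and is sharp for $t=d-1$, that is, for families in which any two generators meet. Stanton~\cite{Stanton} found the bound, and the extremal families were classified in~\cite{PSV}. We state the part that concerns quadrics.

\begin{theorem}[Pepe, Storme, Vanhove~\cite{PSV}]\label{thm:PSV}
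Let $d\ge3$. The largest families of pairwise intersecting generators are as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\eps=2$, or if $\eps=1$ and $d$ is even: all generators through a point.
\item If $\eps=1$ and $d$ is odd: all generators through a point, one class of a hyperbolic hyperplane section, or, for $d=3$, a ball.
\item If $\eps=0$ and $d$ is odd: one class.
\end{enumerate}
If $\eps=0$ and $d\ge6$ is even, then a largest intersecting family inside one class consists of all members of that class through a point.
\end{theorem}

The second approach is combinatorial and works for small $t$. Brouwer and Hemmeter~\cite{BH} treated $t=2$. Ihringer and Metsch~\cite{IM} proved, for all classical polar spaces, that balls are the largest families when $t\le\sqrt{8d/5}-2$ and $q\ge3$, and when $t\le\sqrt{8d/9}-2$ and $q=2$. For larger $t$ and $q\ge3$ they gave estimates of the Hoffman bound.

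So pencils are optimal at one end of the range and balls at the other. Our main result is that on a quadric nothing else happens in between.

\begin{theorem}[Complete intersection theorem for quadrics]\label{thm:main}
Let $1\le t<d$. The maximum size of a family of generators of a nonsingular quadric of rank $d$ over $\Fq$, any two of which meet in dimension at least $d-t$, is
\[
\max\{p(t),\,b(d,t)\}.
\]
\end{theorem}

For $t\ge2$, comparing leading powers of $q$ shows that the ball overtakes the pencil at $d=5t/4+O(1)$.

\begin{corollary}\label{cor:others}
Let $1\le t<d$, and compute $\max\{p(t),b(d,t)\}$ with $\eps=1$. This is also the maximum size of a family of diameter at most $t$
\begin{enumerate}[label=\textup{(\roman*)}]
\item among the maximal totally isotropic subspaces of a symplectic space $\Fq^{2d}$, when $q$ is even;
\item inside one class of a hyperbolic quadric of rank $d+1$, when $t$ is even.
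\end{enumerate}
\end{corollary}

\begin{proof}
Let $V$ be parabolic of rank $d$. For even $q$, factoring out the radical of $\beta$ gives the standard distance-preserving bijection from the generators of $V$ to the subspaces in (i). For (ii), embed $V$ as a hyperplane in a hyperbolic space $V^+$ of rank $d+1$. Then $L\mapsto L\cap V$ is a bijection from either class to the generators of $V$, and the distance in $V^+$ is the distance in $V$ rounded up to an even number.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The constructions above give the lower bound. Let $\hF$ have diameter at most $t$, and let $\hA$ be given by Proposition~\ref{prop:run}, so that $|\hF|\le w(\hA)$. If $\eps\ge1$, then $\hA$ is an ideal. Theorem~\ref{thm:ideals}(i) with $n=d$ completes the proof, since $w(\hK_0)=p(t)$ and $w(\hK_s)=b(d,t)$.

Now let $\eps=0$, so that $x_1=1$. Split $\hA$ into its sets of even size and its sets of odd size. In each part, remove the element $1$ from every set and reduce the other elements by one. This map is injective on each part, and it turns $w$ into the weight on $[d-1]$ with $\eps=1$. The images $\hA_0$ and $\hA_1$ are ideals: we can delete an element $j$ by deleting it together with $1$ if $1$ is present, and by moving it to $1$ otherwise. By parity, both have diameter at most $2s$.

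If $t$ is odd, Theorem~\ref{thm:ideals}(i), with parameters $(d-1,2s)$, bounds the weight of each image by $\frac12\max\{p(t),b(d,t)\}$. If $t$ is even, then distances between $\hA_0$ and $\hA_1$ are at most $t-1$. For $d\ge t+2$ we apply Theorem~\ref{thm:ideals}(ii), in which $w(\hK_0)=p(t)$ and $w(\hK_s)+w(\hK_s^-)=b(d,t)$. Finally, if $d=t+1$ is odd, then disjointness defines a regular bipartite graph between the two classes. As $\hF$ is independent in this graph, it has at most as many members as one class, namely $p(t)$.\qed

\section{The extremal families}\label{sec:equality}

By tracing a run backwards, we can also find the families that attain the bound. The case excluded here is discussed in Example~\ref{ex:odd}.

\begin{theorem}\label{thm:equality}
Suppose that $\eps\ge1$ or that $t$ is even. A family of maximum size in Theorem~\ref{thm:main} is a ball, a pencil (if $\eps\ge1$), a half-pencil (if $\eps=0$), or a half-pencil of a hyperbolic hyperplane section (if $\eps=1$ and $t$ is even).
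\end{theorem}

\begin{proof}
We use induction on $t$. Generators that are pairwise at distance $1$ share a $(d-1)$-space, which settles $t=1$. Theorem~\ref{thm:PSV} settles $t=d-1$. So let $2\le t\le d-2$, and take a run for an extremal family $\hF$. Every $\hG(W_j)$ is extremal, and $\hF=\hG(W_0)$. By the equality statements in Theorem~\ref{thm:ideals}, the final hypergraph is a Hamming ball for $t$, or $2^{[t]}$ (if $\eps\ge1$), or the family of subsets of $[t+1]$ of one parity (if $\eps=0$). By Lemma~\ref{lem:types}, $\hG(W_N)$ is accordingly a ball, a pencil or a half-pencil. We work backwards along the run. Multiplication by $g$ induces an isometry, so only the steps $W\to W'=\ini W$ need attention.

\medskip
\emph{Case 1: the run ends in a pencil or half-pencil.} All its modules have rank $2^t$, and if $\eps=0$ they all lie in one parity. For $t=2$ and $\eps\le1$ we have $b(d,2)>p(2)$, so this does not occur here. We postpone the case where $\eps=1$ and $t$ is even.

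Suppose that $\hG(W')$ is the pencil or half-pencil through $U$. Its spinors span $W'$, by comparing ranks. A vector that kills a spinor of $L$ is singular and orthogonal to $L$, and so lies in $L$. Hence $U=\{v\in V:vW'=0\}$. Since $W'$ is the sum of its intersections with $S^0$ and $S^1$, the space $U$ is the sum of its intersections with $\spn e$, $V'$ and $\spn f$. If $e\in U$, then $W=W'$. Otherwise $U'=U\cap V'$ satisfies $U\subseteq U'+\spn f$.

Each $x\in U'$ kills $W\cap S^0$, so there is an $R$-linear map $\phi_x$ on $eW=eW'$ with $\phi_x(eu)=xu$ for $u\in W$. Let $K\supseteq U'$ be a generator of $V'$, in the appropriate class if $\eps=0$. By Lemma~\ref{lem:initial}(iii), some $L(K,h)$ lies in $\hG(W)$, so~\eqref{eq:lift} shows that $u_K$ is an eigenvector of $\phi_x$, with eigenvalue in $\Fq$. These spinors generate $eW$. Choose a frame with $(e_d,f_d)=(e,f)$ and $U'=\spn{e_{k+1},\dots,e_{d-1}}$. Then $eW$ is the sum of the $S_{E_A}$ over all $A\subseteq[k]$ (of one parity if $\eps=0$), and $\phi_x$ is a scalar on each summand. For a move $A\to A'$ and a spinor $u$ of $E_A$, the element $gu=u+e_jvu$ is again one of our eigenvectors, so the scalars for $A$ and $A'$ agree. The moves connect all these sets, so $\phi_x$ is a single scalar $\lambda(x)$. Thus $x-\lambda(x)e$ kills $W$.

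It follows that the members of $\hG(W)$ share a subspace of dimension $\dim U-1$. The corresponding quotient quadric has rank $t+1$ if $\eps\ge1$, and rank $t+2\ge6$ if $\eps=0$. There our family is intersecting, and is as large as the family of all generators (of one class, if $\eps=0$) through a point. By Theorem~\ref{thm:PSV}, $\hG(W)$ is a pencil or half-pencil, as required.

Now let $\eps=1$, with $t=2s\ge4$. The set $\{t+1\}$ is the unique lightest member of $\hK_0\sd\hK_s$, so $b(d,t)-p(t)\equiv q^{t+1}\pmod{q^{t+2}}$. Hence $p(t)>b(d,t)$. Lift $\hF$ to one class of $V^+$, as in Corollary~\ref{cor:others}. By Section~\ref{sec:proof} and Theorem~\ref{thm:ideals}(i), a run for the lifted family has $|\hG(\cdot)|$ constant and ends in a half-pencil. This is all that the preceding argument used, so the lifted family is a half-pencil through some $(d-t)$-space $U$. If $U\subseteq V$, then $\hF$ is a pencil. Otherwise take $v\in U\setminus V$. Then $V\cap v^\perp\cong v^\perp/\spn v$ is hyperbolic, and $\hF$ is a half-pencil in it.

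\medskip
\emph{Case 2: the run ends in a ball.} Suppose that $\hG(W')$ is a ball, and write $\hG=\hG(W)$. We will use the recursion
\begin{equation}\label{eq:rec}
b(d,t)=b(d-1,t)+x_d\,b(d-1,t-2).
\end{equation}

We first find a point that lies in more than $b(d-1,t-2+m)$ members of $\hG$. If $t$ is even, note that each generator contains a fraction $1/(1+x_d)$ of the singular points. So some point lies in at least $b(d,t)/(1+x_d)>b(d-1,t-2)$ members.

If $t$ is odd, let $U$ be the centre of $\hG(W')$, and put $X=(U\cap e^\perp)+\spn e$, so that $\dim X\ge d-1\ge s+3$. For $L\in\hG$, the space $(L\cap e^\perp)+\spn e$ is unchanged when $L$ is replaced by $\ini L\in\hG(W')$, so it meets $X$ in codimension at most $s$. Thus $L$ meets $X$ in codimension at most $s+1$, and some point of $X$ lies in more than $q^{-s-1}(1-q^{-2})|\hG|$ members. With $\sigma_j=\sigma_j(0,d-1)$, we have $|\hG|\ge(1+q)q^s\sigma_s$ and $b(d-1,t-1)=\sum_{j\le s}\sigma_j$. By~\eqref{eq:ratio}, $\sigma_{j+1}\ge(q^4-1)\sigma_j$ for $j<s$. So this point will do, because
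\[
(1+q^{-1})(1-q^{-2})\Bigl(1-\frac1{q^4-1}\Bigr)>1 .
\]

Take a new frame in which this point is $\spn{e_d}$, and from now on use~\eqref{eq:LKh} for the pair $(e_d,f_d)$. Let $\hG_0$ consist of the members of $\hG$ through $e_d$, and let $\hG_1$ consist of those $K$ for which some $L(K,h)$ lies in $\hG$. The initial hypergraph of $W$ in this frame has diameter at most $t$, and its size is the rank of $W$. By Theorem~\ref{thm:kleitman} it is a Hamming ball. Its members without $d$ and with $d$ therefore give Hamming balls on $[d-1]$ for parameters $(t_0,t_1)$ equal to $(t,t-2)$, or $(t-2,t)$, or, if $t$ is odd, $(t-1,t-1)$. Apply Lemma~\ref{lem:initial} separately to the two summands of $\ini_dW$, and then Lemma~\ref{lem:types} after relabelling the frame. This gives $|\hG_i|\le b(d-1,t_i)$. By our choice of point, $(t_0,t_1)=(t,t-2)$. Since $|\hG|\le|\hG_0|+x_d|\hG_1|$, equation~\eqref{eq:rec} shows that $|\hG_1|=b(d-1,t-2)$, and that $L(K,h)\in\hG$ for all $K\in\hG_1$ and all $h$.

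Let $K,K'\in\hG_1$. Comparing $L(K,0)$ with $L(K',0)$ shows that $K\cap K'\ne0$. For $h$ not orthogonal to $K\cap K'$, we have $L(K,h)\cap L(K',0)=K\cap K'\cap h^\perp$. So $\dim(K\cap K')\ge d-t+1$, and $\hG_1$ has diameter at most $t-2$.

We claim that $\hG_1$ is a ball. This is clear for $t\le3$. For $t\ge4$ it follows by induction, provided that $b(d-1,t-2)>p(t-2)$. If that inequality failed, then iterating~\eqref{eq:rec} would bound $b(d,t)$ by $p(t-2)(1+x_{t-1}+\dots+x_d)$ for $\eps\ge1$, and by $p(t-2)(2+x_t+\dots+x_d)$ for $\eps=0$. In both cases this is the quantity $k_1$ of Lemma~\ref{lem:ends}, which is less than $\max\{p(t),b(d,t)\}=b(d,t)$. This proves the claim.

Let $U'$ be the centre of $\hG_1$. Then $\hG$ and the ball with centre $U'+\spn{e_d}$ have the same members avoiding $e_d$. Suppose that some $L\in\hG_0$ lies outside this ball. Choose the frame of $V'$ so that $U'+\spn{e_d}=U_m$ and $L=E_A$; then $d\notin A$ and $|A\setminus[m]|>s$. Let $B$ consist of $[m]\setminus A$ together with $s$ elements outside $A\cup[m]$, including $d$, or all such elements if there are fewer than $s$. Then $E_B\in\hG$, but $|A\sd B|\ge\min\{m+2s+1,d\}>t$. This contradiction shows that $\hG$ is the ball.
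\end{proof}

\section{Examples and open questions}\label{sec:examples}

Which construction wins in Theorem~\ref{thm:main} can depend on the field.

\begin{example}
Take an elliptic quadric with $d=8$ and $t=5$. For $q=2$ the ball has $1{,}711{,}965$ members and the pencil has $1{,}640{,}925$. For $q=3$ the pencil is the larger.
\end{example}

The case excluded from Theorem~\ref{thm:equality} has further extremal families.

\begin{example}\label{ex:odd}
Let $\eps=0$ and let $t\ge3$ be odd. By Corollary~\ref{cor:others}, a family of diameter at most $t$ is extremal exactly when it meets each class in a largest subfamily of diameter at most $t-1$. These subfamilies are described by Theorem~\ref{thm:equality} for the parabolic quadric of rank $d-1$. The two halves need not come from the same pencil, however. A reflection moves every generator a distance $1$, so we may combine one half with its image under any reflection.
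\end{example}

What about the other classical polar spaces? Lemma~\ref{lem:initial}(iii) depends on the spinor of $L(K,h)$ being affine in $h$. In the symplectic case the natural substitute is the Pl\"ucker vector, which is quadratic in $h$, and the counting inequality fails.

\begin{example}
The Pl\"ucker vectors of the totally isotropic planes of a symplectic space $\Fq^4$ form a parabolic quadric in $\Fq^5$. The only hyperplane fixed by a Borel subgroup is a tangent hyperplane, which contains $q^2+q+1$ of its points. A hyperbolic hyperplane section contains $(q+1)^2$.
\end{example}

This example has full diameter, and we expect the theorem itself to survive.

\begin{conjecture}
In every finite symplectic or Hermitian polar space of rank $d$, and for every $1\le t<d$, a pencil or a ball is a largest family of generators of diameter at most $t$.
\end{conjecture}

Finally, the operations in a run can be applied to two modules at once, and they preserve mutual annihilation. What is the maximum of $|\hF||\hF'|$ when every member of $\hF$ is within distance $t$ of every member of $\hF'$?

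\end{document}
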